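\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\HH}{\ddot{\mathcal{H}}}
\newcommand{\SHH}{\mathcal{S}\ddot{\mathcal{H}}}
\newcommand{\ee}{\mathbf{s}}
\newcommand{\sh}{\mathsf{T}}
\newcommand{\s}{\sigma}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
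\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Det}{det}

\begin{document}

\title[Localization for quantized multiplicative quiver varieties]
{Localization for quantized multiplicative quiver varieties and the double affine Hecke algebra of GL$_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Beilinson--Bernstein localization theorem for Jordan's quantized multiplicative quiver varieties, for every framed quiver and generic $q$.
For the Jordan quiver, it identifies modules over the spherical double affine Hecke algebra of $GL_n$ with sheaves on a quantized Hilbert scheme of points on $(\CC^\times)^2$, for all $t$ outside an explicit set.
\end{abstract}
\maketitle

\section{Introduction}
Our subject is a multiplicative version of \emph{Beilinson--Bernstein localization}.
The classical theorem \cite{BB} identifies modules over a regular central quotient of $U(\mathfrak g)$ with twisted $D$-modules on the flag variety.
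Gordon--Stafford \cite{GS} and Kashiwara--Rouquier \cite{KR} found its counterpart for the spherical rational Cherednik algebra of $\Sigma_n$, whose modules are sheaves on a quantization of $\mathrm{Hilb}^n(\CC^2)$.
The deformed Harish-Chandra isomorphism \cite{EG,GG} presents this algebra as a quantum Hamiltonian reduction.
In those terms, localization says that an equivariant $D$-module has no invariants exactly when it is unstable \cite{GGS,BG}.
Theorems of this kind are now basic tools for quantized Nakajima quiver varieties \cite{BPW,MN,LosG,LosO,LosL}.

Jordan \cite{Jor} quantized the \emph{multiplicative} quiver varieties of Crawley-Boevey and Shaw \cite{CBS}, a class that contains the $GL_n$ character varieties of punctured surfaces.
Wen \cite{Wen} proved that for the framed Jordan quiver and generic $(q,t)$, the quantization is the spherical double affine Hecke algebra (DAHA) $\SHH_n(q,t)$.
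He left open whether the geometric picture of the rational case carries over.
We show that the localization theorem does, and for all framed quivers.

Throughout, $q$ is an indeterminate and $K$ is any field containing $\CC(q)$.
Let $Q$ be a quiver with vertex set $I$, and let $d$ be a dimension vector with $d_\infty=1$ at a distinguished vertex $\infty$; the arrows at $\infty$ encode the framing.
Jordan's construction gives an algebra $\DD$ with an action of $\UU=\bigotimes_iU_q(\mathfrak{gl}_{d_i})$ and a quantum moment map.
For $\xi\in(K^\times)^I$ with $\xi^d:=\prod\xi_i^{d_i}=1$, there is a category $\Cat_\xi$ of strongly equivariant $\DD$-modules, a quantum Hamiltonian reduction $\AAA_\xi$, and a functor
\[
\Gamma:\Cat_\xi\to\AAA_\xi\Mod,\qquad M\mapsto M^\UU .
\]
A stability parameter is a vector $\theta\in\ZZ^I$ with $\theta\cdot d=0$.
We call $M$ \emph{$\theta$-unstable} if each finitely generated submodule has no semi-invariants of weight $j\theta$ for $j\gg0$.
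We say that \emph{localization holds} at $(\xi,\theta)$ if these are exactly the modules killed by $\Gamma$.
In that case $\Gamma$ induces an equivalence
\[
\Cat_\xi^\theta:=\Cat_\xi\big/\{\theta\text{-unstable modules}\}\ \simeq\ \AAA_\xi\Mod .
\]
At $q=1$ and for generic $\theta$, the analogous quotient is the category of quasi-coherent sheaves on the multiplicative quiver variety.
For the Jordan quiver with one framing arrow and $\xi=1$, that variety is $\mathrm{Hilb}^n((\CC^\times)^2)$.

A dimension vector $0<\alpha<d$ is \emph{resonant} if $\xi^\alpha=q^{2m(\alpha)}$ for an integer $m(\alpha)$.

\begin{main}
Let $Q$, $d$, and $\xi$ be as above.
\begin{enumerate}
\item If no $\alpha$ is resonant, then $\Gamma:\Cat_\xi\to\AAA_\xi\Mod$ is an equivalence.
\item There is a constant $c=c(Q,d)$ such that localization holds at $(\xi,\theta)$ whenever every resonant $\alpha$ satisfies $|m(\alpha)|>c$ and $m(\alpha)\,(\theta\cdot\alpha)\ge0$.
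\item Let $Q$ consist of a loop at a vertex $0$ and $r\ge1$ arrows $0\to\infty$. Put $d_0=n$, $\theta_0=-1$, and $\tau=q^{2r}\xi_0$. Localization holds at $(\xi,\theta)$ whenever
\begin{equation}\label{good}
\tau^a\ne q^{2m}\qquad\text{for all integers }1\le a\le n\text{ and }m\ge1 .
\end{equation}
If also $r=1$ and $\tau=t^2$, where $t\in K$ and $[n]_{t^2}!\neq0$, then $\AAA_\xi\cong\SHH_n(q,t)$ and hence
\[
\Cat_\xi^\theta\simeq\SHH_n(q,t)\Mod .
\]
\end{enumerate}
\end{main}

For generic $\theta$ and any $\xi$, part (2) applies to $\xi q^{2j\theta}$ for all large $j$.
It has the same shape as Losev's general theorem for conical symplectic resolutions \cite{LosO}: in each chamber, only finitely many translates of the walls are removed.
Condition (\ref{good}) is the multiplicative form of the condition for Gieseker varieties in \cite[Theorem 1.1]{LosG}.
When $t^{2a}\notin q^{2\ZZ}$ for $1\le a\le n$, parts (1) and (3) identify $\SHH_n(q,t)\Mod$ with all of $\Cat_\xi$.
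The quantum Harish-Chandra isomorphism thus becomes an equivalence of categories.

The closest earlier results in the multiplicative setting that we know of are:
\begin{itemize}
\item localization for $U_q(\mathfrak g)$ on the quantum flag variety \cite{BK,Tan};
\item Azumaya algebras on multiplicative quiver varieties at roots of unity \cite{VV,GJS};
\item the description of spherical DAHA modules as a quotient by $\ker\Gamma$ for formal $q$ \cite{Jor}, and the topological construction of the global sections functor in \cite{BBJ};
\item generation of the $GL_n$ skein category of the unmarked torus by the empty skein \cite{GJV}.
\end{itemize}

The additive proofs use singular support, which comes from a filtration with commutative associated graded.
No such filtration is available at generic $q$.
We work instead with the \emph{types} of a module, that is, the irreducible $\UU$-modules occurring in it.
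For a simple $M\in\Cat_\xi$, we prove:
\begin{enumerate}
\item if $\Gamma M=0$, then $M$ has a type that is extremal in the direction of some $\alpha<d$;
\item all types of $M$ then lie in a half-space determined by $\alpha$;
\item the types on the boundary behave like a module for the dimension vector $\alpha$, and the determinant of its moment map forces $\alpha$ to be resonant.
\end{enumerate}
The value of $m(\alpha)$ decides whether the half-space contains the origin, and parts (1) and (2) of the Main Theorem follow.
For part (3), we carry tensor factors around one cycle of the torus and follow the spectrum of the other cycle.
The resulting Morita equivalences then transport Wen's isomorphism to special values of $t$.

Several ideas are borrowed.
Extremal types are modeled on lowest $K$-types \cite{Vog} and take the place of the Kirwan--Ness strata of \cite{MN}.
The Koszul complexes in step (2) are those used in \cite{SVdB}, and we leave $q=1$ by Nakayama's Lemma as in \cite{Wen}.
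The operators in Section \ref{Jordan} come from elliptic Schur--Weyl duality \cite{JorE}, and Lemma \ref{slide} is a form of the bubble slide of \cite{BSW}.

\subsection{Further directions}
We do not determine the best constant $c$, and we do not prove that (\ref{good}) is necessary.
The additive conjectures in \cite{LosL} suggest that only roots $\alpha$ should matter.
Our use of the limit $q\to1$ leaves algebraic values of $q$ untreated.
It would also be good to find an object of $\Cat_\xi^\theta$ that quantizes the Procesi bundle and has the full DAHA as its endomorphism algebra.

\section{Double affine Hecke algebras}
This section is used only in \ref{special}.
Our reference is \cite{Che}, and our conventions are those of \cite[\S2]{Wen}.

\subsection{Definition}
Let $[n]_{s}!=\prod_{a=1}^n(1+s+\dots+s^{a-1})$ and
\[
R=\CC(q)\big[t^{\pm1},([n]_{t^2}!)^{-1}\big],\qquad F=\CC(q,t).
\]
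The group $\widehat W=\ZZ^n\rtimes\Sigma_n$ acts on $F(x)=F(x_1,\dots,x_n)$ by permutations and by the shifts $\sh^\lambda x_i=q^{2\lambda_i}x_i$.
The DAHA $\HH_R$ is the $R$-subalgebra of $F(x)\rtimes\widehat W$ generated by the $x_i^{\pm1}$, the elements of length zero, and
\[
T_i=ts_i+\frac{t-t^{-1}}{x_i/x_{i+1}-1}(s_i-1),\qquad 1\le i<n.
\]
It is a free left $R[x^{\pm1}]$-module with basis $\{T_w\}_{w\in\widehat W}$, and the $R$-span of the $T_w$ is a subalgebra.
In the Bruhat order,
\begin{equation}\label{tri}
T_w\in c_ww+\sum_{w'<w}F(x)w',
\end{equation}
where $c_w$ is nonzero under every specialization of $t$.

Let $\ee=([n]_{t^2}!)^{-1}\sum_{w\in\Sigma_n}t^{\ell(w)}T_w$.
The spherical DAHA is $\SHH_R=\ee\HH_R\ee$, and $\SHH_n(q,t)$ denotes its base change to a field.
Each element has the form $y=(\sum_\mu y_\mu\sh^\mu)\ee$ for a unique $\Sigma_n$-invariant difference operator, with which we identify it.
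Examples are the elements of $Z_R=R[x^{\pm1}]^{\Sigma_n}$ and the Macdonald operators
\[
D_p=\sum_{|J|=p}\ \prod_{i\in J,\,j\notin J}\frac{t^2x_i-x_j}{x_i-x_j}\ \prod_{i\in J}\sh^{\epsilon_i},\qquad 1\le p\le n .
\]
The $D_p$ and $D_n^{-1}$ lie in the $R$-span of the $T_w$.

\subsection{Generators}
We need generators that are valid at every value of $t$.
The argument is the usual one with minuscule coweights, cf.\ \cite{BFN}.

\begin{lem}\label{gen}
\begin{enumerate}
\item $\SHH_R$ is generated by $Z_R$, $D_1,\dots,D_n$, and $D_n^{-1}$.
\item Over any residue field of $R$, every nonzero two-sided ideal of $\SHH_n(q,t)$ contains a nonzero symmetric Laurent polynomial in $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal B$ be the subalgebra generated by the elements in (1).
For dominant $\lambda$ with stabilizer $\Sigma_\lambda$, put
\[
D^\lambda=D_n^{\lambda_n}D_{n-1}^{\lambda_{n-1}-\lambda_n}\cdots D_1^{\lambda_1-\lambda_2}.
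\]
It involves only the orbits of dominant weights $\le\lambda$, and its coefficient $c_\lambda$ at $\sh^\lambda$ is nonzero under every specialization of $t$.
The commutator with $\sum_ix_i^m$ multiplies the $J$-th term of $D_p$ by $(q^{2m}-1)\sum_{i\in J}x_i^m$.
By iterating, we can multiply the term $J=\{1,\dots,p\}$ by any symmetric polynomial in $x_1,\dots,x_p$.
These polynomials, for $\lambda_p>\lambda_{p+1}$, generate $R[x^{\pm1}]^{\Sigma_\lambda}$ over $Z_R$.
Hence:
\begin{itemize}
\item[$(*)$] for each $f\in R[x^{\pm1}]^{\Sigma_\lambda}$, some element of $\mathcal B$ involves only dominant weights $\le\lambda$ and has coefficient $fc_\lambda$ at $\sh^\lambda$.
\end{itemize}

Now take $y\in\SHH_R$ and a maximal dominant $\lambda$ with $y_\lambda\ne0$.
Write $\ee=\sum_{u\in\Sigma_n}e_uu$.
Since $u\ee=\ee$, no $e_u$ vanishes in any specialization.
The longest element $w=\sh^\mu u$ of $\Sigma_n\sh^\lambda\Sigma_n$ is therefore Bruhat maximal in the supports of $y$ and of $D^\lambda$ in $\widehat W$.
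By (\ref{tri}), its coefficients there are
\[
y_\mu\,\sh^\mu(e_u)=fc_w,\qquad (D^\lambda)_\mu\,\sh^\mu(e_u)=\varepsilon c_w,
\]
with $f\in R[x^{\pm1}]$ and $\varepsilon\in R$.
The second coefficient never specializes to zero, so $\varepsilon$ is a unit.
By $\Sigma_n$-invariance, $y_\lambda\in R[x^{\pm1}]^{\Sigma_\lambda}c_\lambda$.
Part (1) follows from $(*)$ by induction on the dominance order.

Over a residue field $K_0$, the same induction shows that every element of $(K_0(x)\rtimes\ZZ^n)^{\Sigma_n}$ can be written both as $z^{-1}b$ and as $b'z'^{-1}$, with $b,b'\in\SHH_n(q,t)$ and $z,z'$ nonzero symmetric Laurent polynomials.
This ring is simple, being a corner of the simple ring $K_0(x)\rtimes\widehat W$.
For $y\ne0$, write $1=\sum u_iyu_i'$ in it and clear denominators on both sides. This proves (2).
\end{proof}

\section{Quantum groups}

\subsection{Representations}\label{reps}
Let $G=\prod_iGL_{d_i}(\CC)$, and let $\VV$ be the semisimple category of locally finite $\UU$-modules of type $1$ over $K$ with integral weights.
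A \emph{position} is a pair $p=(i,a)$ with $1\le a\le d_i$.
Weights are written $\lambda=\sum_p\lambda_p\epsilon_p$, with the $\epsilon_p$ orthonormal.
We write $L_\lambda$ for the simple module of highest weight $\lambda$, $V_i$ for the vector representation at $i$, and $\Det^\theta=\bigotimes_i(\wedge^{d_i}V_i)^{\otimes\theta_i}$.

The braiding $\s$ has eigenvalues $q$ on $S^2V_i$ and $-q^{-1}$ on $\wedge^2V_i$, and it is the flip on $V_i\otimes V_j$ for $i\ne j$.
The ribbon element $\nu$ acts on $L_\lambda$ by $q^{\langle\lambda,\lambda+2\rho\rangle}$, and the double braiding of $X$ and $Y$ is $\s^2_{X,Y}=\nu_{X\otimes Y}\nu_X^{-1}\nu_Y^{-1}$.
We write $\tr_q$ for the partial quantum trace over the leftmost tensor factor.
On $V_i\otimes V_i$,
\begin{equation}\label{ptr}
\tr_q(\s^{\pm1})=q^{\pm d_i},\qquad (q-q^{-1})\tr_q(1)=q^{d_i}-q^{-d_i}.
\end{equation}

In all formulas, an operator on $X\otimes M$ also acts on $Y\otimes X\otimes M$, as the identity on $Y$.
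An undecorated $\s$ braids the two factors immediately to the left of $M$.
Let $\Omega_X=\s^2_{X,M}$.
On invariants of $Y\otimes X\otimes M$ we have $\nu_{X\otimes M}=\nu_Y$ and $\nu_M=\nu_{Y\otimes X}$, so
\begin{equation}\label{inv}
\Omega_X=\nu_X^{-2}(\s^2_{Y,X})^{-1}\qquad\text{on }(Y\otimes X\otimes M)^\UU .
\end{equation}

\subsubsection{Schur--Weyl duality}\label{SW}
For a word $w=(i_1,\dots,i_k)$ in $I$, let $V_w=V_{i_1}\otimes\dots\otimes V_{i_k}$.
Let $\mathcal H_k$ be the linear category of $I$-colored braids on $k$ strands, modulo $(\s-q)(\s+q^{-1})=0$ on equal colors and $\s^2=1$ on distinct colors.
It does not depend on $d$.
It is semisimple, with simple modules indexed by $I$-tuples $\eta$ of partitions of total size $k$.
Call an object of $\VV$ \emph{copolynomial of degree $k$} if it is a sum of the corresponding $L_\eta^*$.
By \cite{Jim}, the functor $E\mapsto(w\mapsto(V_w\otimes E)^\UU)$ is an equivalence from such objects to the $\mathcal H_k$-modules in which every $\eta$ has at most $d_i$ rows at each vertex $i$.

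\subsection{Reflection equation algebra}
Let $\OO$ be the reflection equation algebra of $G$, with quantum determinants inverted \cite[\S3.4]{Wen}.
An $\OO$-module structure on $M\in\VV$ is a family of $\UU$-linear automorphisms $h_X$ of $X\otimes M$, natural in the finite-dimensional module $X$, such that
\begin{equation}\label{fuse}
h_{X\otimes Y}=\s^{-1}h_X\s h_Y .
\end{equation}
It is determined by the $h_{V_i}$, which can be any invertible solutions of $\s h\s h=h\s h\s$.
One example is $h_X=\Omega_X$.
With this structure the $L_\lambda$ are jointly faithful, because it comes from an embedding $\OO\hookrightarrow\UU$ \cite{JL}.
If $M$ is an $\OO$-module, then each of $\s h_X\s$, $\s h_X\s^{-1}$, and $\s^{-1}h_X\s$ makes $Y\otimes M$ an $\OO$-module.
We use the first unless we say otherwise.
In the other two, $\tr_q(h_X)$ acts on the factor $M$ alone.

\subsubsection{Characteristic polynomial}
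Let $G=GL_n$, with vector representation $V$.
The subalgebra $Z=\OO^\UU$ is central. It is the ring of symmetric Laurent polynomials in the formal roots $b_1,\dots,b_n$ of
\[
\chi(u)=\sum_{p=0}^n(-1)^pq^{-p(n-1)}\tr_q(h_{\wedge^pV})\,u^{n-p}.
\]
We write $\chi_M(u)$ for the action of $\chi(u)$ on $M$.

\begin{lem}\label{slide}
For any $\OO$-module $M\in\VV$, we have $(u-h_V)\,\chi_{V\otimes M}(u)=(u-q^2h_V)\,\chi_M(u)$ on $V\otimes M$.
\end{lem}

\begin{proof}
This is an identity in $\End(V)\otimes\OO[u]$, so we may take $M=L_\lambda$ and $h=\Omega$.
The scalar $\tr_q(\Omega_X)$ is the character of $X$ at $q^{2(\lambda+\rho)}$, so the roots of $\chi_M$ are $b_i=q^{2(\lambda_i+1-i)}$.
On $L_{\lambda+\epsilon_i}\subset V\otimes L_\lambda$, the formula for $\nu$ gives $\Omega_V=b_i$, and $\chi_{V\otimes M}$ has the root $q^2b_i$ in place of $b_i$.
\end{proof}

\section{Quantum differential operators}

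\subsection{Jordan's algebra}
A \emph{matrix} $g:X\to Y$ over an algebra $\DD\in\VV$ is a $\UU$-linear map $X\to Y\otimes\DD$.
It gives a $\UU$-linear operator $X\otimes M\to Y\otimes M$ for every $\DD$-module $M\in\VV$.
All modules and submodules below are taken in $\VV$.

Order the arrows of $Q$.
The algebra $\DD^+$ is generated by the entries of the following matrices.
An arrow $i\to j$ with $i\ne j$ contributes $x:V_i\to V_j$ and $\partial:V_j\to V_i$, with
\begin{equation}\label{edge}
\s x\s x=x\s x\s,\qquad \s\partial\s\partial=\partial\s\partial\s,\qquad \partial\s^{-1}x-\s x\s\partial\s=q-q^{-1}.
\end{equation}
A loop at $i$ contributes $A,B:V_i\to V_i$, with
\begin{equation}\label{loop}
\s A\s A=A\s A\s,\qquad \s B\s B=B\s B\s,\qquad \s B\s A=A\s B\s^{-1}.
\end{equation}
If the generator $g$ belongs to an earlier arrow than $h$, we impose the relation of a braided tensor product:
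\begin{equation}\label{cross}
\s g\s^{-1}h=h\s g\s^{-1}.
\end{equation}
Our $\partial$ is Jordan's multiplied by $q-q^{-1}$.
The algebra $\DD$ is obtained by inverting all the matrices $A$, $B$, and $1+x\partial$.

Let $\mu_i$ be the ordered product of the following factors, one for each arrow at $i$:
\begin{equation}\label{mu}
q^{-2d_j}(1+\partial x)\ \text{ for }i\to j,\qquad (1+x\partial)^{-1}\ \text{ for }j\to i,\qquad q^{-2d_i}BA^{-1}B^{-1}A\ \text{ for a loop}.
\end{equation}
Let $\MM$ be the space of complex $d$-dimensional representations of the doubled quiver.

\begin{thm}[{\cite[\S\S3--7]{Jor}}]\label{Jthm}
\begin{enumerate}
\item Ordered monomials in the generators are a basis of $\DD^+$, and also of its $\CC[q^{\pm1}]$-form. Thus $\gr\DD^+$, for the filtration by degree, is a flat equivariant deformation of $\CC[\MM]$.
\item $\DD$ is the Ore localization of $\DD^+$ at finitely many invariant elements, the quantum determinants of the inverted matrices.
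\item The $\mu_i$ extend by (\ref{fuse}) to matrices $\mu_X$, which define a quantum moment map $\OO\to\DD$. That is, $\s\mu_X\s$ commutes with every matrix over $\DD$.
\end{enumerate}
\end{thm}

The operator $\s\Omega_X\s$ commutes with every matrix as well, by naturality of the braiding.
Apply both facts to the action map $Y\otimes M\to M$ of a finite-dimensional $\UU$-submodule $Y\subset\DD$.
For a $\UU$-submodule $M'\subset M$ and a scalar $\xi_i$, we get:
\begin{equation}\label{spread}
\mu_i=\xi_i\Omega_{V_i}\text{ on }V_i\otimes M'\quad\Longrightarrow\quad\mu_i=\xi_i\Omega_{V_i}\text{ on }V_i\otimes\DD M'.
\end{equation}

\begin{prop}\label{det}
Let $\Det=\bigotimes_i\wedge^{d_i}V_i$. Then $\mu_{\Det}=1$ in $\DD$.
\end{prop}

\begin{proof}
Let $E^+$ be the quotient of $\DD^+$ by the left ideal generated by the entries of all $\partial$ and $B-1$.
Ordered monomials in the entries of the $x$ and $A$ form a basis of $E^+$.
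The entries of $x$, $A$, $\partial/(q-q^{-1})$, and $(B-1)/(q-q^{-1})$ preserve its $\CC[q^{\pm1}]$-span.
At $q=1$ they become coordinates, partial derivatives, and the vector fields of one-sided matrix multiplication.
Ordered monomials in these differential operators are linearly independent, so $E^+$ is faithful.
The quantum determinants act injectively, since they do so at $q=1$.
Hence $E=\DD\otimes_{\DD^+}E^+$ is a faithful $\DD$-module, the \emph{basic representation}.

On the generator of $E$, the relations give $\partial\s^{-1}x=q-q^{-1}$ and $B^{-1}\s^{-1}A=\s A$.
By (\ref{ptr}), their partial traces are $1+\partial x=q^{2d_j}$ and $B^{-1}A=q^{2d_i}A$.
So every factor in (\ref{mu}) acts as the identity on the generator, and $\mu=\Omega$ on $E$ by (\ref{spread}).
All weights of $E$ have coordinate sum zero, so $\Omega_{\Det}=1$ on $E$.
\end{proof}

\subsection{Quantum Hamiltonian reduction}
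\begin{defn}
$\Cat_\xi$ is the category of $\DD$-modules $M$ such that $\mu_i=\xi_i\Omega_{V_i}$ on $V_i\otimes M$ for all $i$.
A dominant weight $\lambda$ is a \emph{type} of $M$ if $(L_\lambda\otimes M)^\UU\ne0$.
\end{defn}

By Proposition \ref{det} and $\xi^d=1$, every type has coordinate sum zero.
Let $P_\xi$ be the quotient of $\DD$ by the left ideal generated by the entries of the $\mu_i-\xi_i$.
By (\ref{spread}) it lies in $\Cat_\xi$, where it represents the exact functor $\Gamma$.
The quantized multiplicative quiver variety is $\AAA_\xi=P_\xi^\UU=\End(P_\xi)^{\mathrm{op}}$.
Since $P_\xi$ is finitely generated and projective, $\Gamma$ induces an equivalence
\begin{equation}\label{quot}
\Cat_\xi/\ker\Gamma\simeq\AAA_\xi\Mod .
\end{equation}

For $\theta\cdot d=0$, put $M(\theta)=M\otimes\Det^{-\theta}$.
This is an equivalence $\Cat_\xi\to\Cat_{\xi q^{2\theta}}$, and $\Gamma M(\theta)$ is the space of semi-invariants of weight $\theta$ in $M$.
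It adds $\theta_i$ to each coordinate of a type at the vertex $i$, and it adds $\theta\cdot\alpha$ to $m(\alpha)$.

\begin{lem}\label{simple}
Suppose that $\Gamma M=0\Leftrightarrow\Gamma M(\theta)=0$ for all simple $M\in\Cat_\xi$.
Then the same holds for all $M$, and each of $P_\xi$ and $P_{\xi q^{2\theta}}(-\theta)$ is a summand of a finite sum of copies of the other.
In particular, $\AAA_\xi$ and $\AAA_{\xi q^{2\theta}}$ are Morita equivalent.
If the hypothesis holds for $j\theta$ for all $j\ge0$, then localization holds at $(\xi,\theta)$.
\end{lem}

\begin{proof}
A nonzero invariant or semi-invariant vector survives in a simple quotient of the submodule it generates.
With exactness, this gives the first claim, and the last claim follows from it.
The quotient of $P_\xi$ by the images of all maps from $P_{\xi q^{2\theta}}(-\theta)$ has no semi-invariants of weight $\theta$.
So it has no invariants, and it is zero.
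As $P_\xi$ is finitely generated and projective, it is a summand as claimed.
The other direction is symmetric.
\end{proof}

\section{Localization}

\subsection{Classical degeneration}
We first show how statements about covariants of $\MM$ constrain the types of a simple module.
We use $L_\lambda$ for the simple $G$-modules too.

\begin{lem}\label{degen}
Let $\lambda,\kappa$ be types of a simple $M\in\Cat_\xi$, and let $S$ be a finite set of dominant weights.
Suppose that every $G$-equivariant polynomial map $\MM\to\Hom(L_\lambda,L_\kappa)$ is a sum of compositions of such maps $L_\lambda\to L_\eta\to L_\kappa$ with $\eta\in S$.
Then $S$ contains a type of $M$.
\end{lem}

\begin{proof}
Work first over $\CC(q)$.
In $\Hom_\UU(L_\lambda,L_\kappa\otimes\gr_m\DD^+)$, consider the maps that preserve the standard lattices over the local ring $\CC[q]_{(q-1)}$.
They form a lattice whose reduction at $q=1$ embeds in the classical space of covariants of degree $m$.
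The embedding is bijective, because characters do not depend on $q$.
The same holds for any pair of weights.
By Nakayama's Lemma in each degree, the factorization property holds for matrices over $\gr\DD^+$.
It passes to $\DD^+$ by induction on the degree.
It passes to $\DD$ because a matrix over $\DD$ has the form $s^{-1}g$, with $s$ invariant and $g$ a matrix over $\DD^+$.

Since $M$ is simple, the action map $\DD\otimes L_\lambda^*\otimes(L_\lambda\otimes M)^\UU\to M$ is onto.
So the nonzero space $(L_\kappa\otimes M)^\UU$ is spanned by images of $(L_\lambda\otimes M)^\UU$ under matrices $L_\lambda\to L_\kappa$.
These factor through the spaces $(L_\eta\otimes M)^\UU$ with $\eta\in S$, so one of those is nonzero.
\end{proof}

For an integer $j$, write $\lambda\ge j$ if $\lambda_p\ge j$ at all positions other than the one at $\infty$, and similarly for $\le$.

\begin{prop}\label{squeeze}
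If a simple $M\in\Cat_\xi$ has types $\lambda\ge0$ and $\kappa\le0$, then $\Gamma M\ne0$.
\end{prop}

\begin{proof}
The scalars in $G$ act trivially on $\MM$, $L_\lambda$, and $L_\kappa$, so we may replace $G$ by $G'=\prod_{i\ne\infty}GL_{d_i}$.
As $G'$-modules, $L_\lambda^*$ and $L_\kappa$ are summands of tensor products of the $V_i^*$.
By the first fundamental theorem of invariant theory, covariants $\MM\to V_{i_1}^*\otimes\dots\otimes V_{i_k}^*$ are spanned by maps $f\,v_1\otimes\dots\otimes v_k$.
Here $f$ is invariant and $v_s$ is the composition along a path from $i_s$ to $\infty$.
So every covariant with values in $L_\lambda^*\otimes L_\kappa$ is a sum of products of covariants with values in $L_\lambda^*$ and in $L_\kappa$.
Apply Lemma \ref{degen} with $S=\{0\}$.
\end{proof}

\subsection{Extremal types}
Let $0<\alpha<d$.
Its \emph{block} is the set of positions $(i,a)$ with $a\le\alpha_i$.
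Let $\omega_\alpha$ be the sum of the $\epsilon_p$ over the block, and put $\varphi_\alpha(\lambda)=\langle\omega_\alpha,\lambda\rangle$.

\subsubsection{A constant}\label{const}
Let $\DD(\alpha)$ be the algebra $\DD$ for the dimension vector $\alpha$.
Let $T(\alpha)$ be the free algebra on the entries of its matrices
\begin{equation}\label{gens}
x,\quad\partial,\quad(1+x\partial)^{-1},\quad A^{\pm1},\quad B^{\pm1}.
\end{equation}
Then $\DD(\alpha)$ is the quotient of $T(\alpha)$ by (\ref{edge})--(\ref{cross}) and the relations that define the inverses.
Formulas (\ref{fuse}) and (\ref{mu}) express $\mu_{\Det}$ in terms of the matrices (\ref{gens}), braidings, and antisymmetrizers.
This expression defines a lift $\delta_\alpha\in T(\alpha)$.
By Proposition \ref{det}, there is a finite sum over $\CC(q)$
\begin{equation}\label{ideal}
\delta_\alpha-1=\sum u\,r\,u',
\end{equation}
in which each $r$ is an entry of a defining relation and each $u'$ is a word in the generators.

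Fix an integer $N\ge2+2\dim\MM$ such that all these words $u'$, for all $\alpha$, have length at most $N-2$.
It depends only on $Q$ and $d$.

\begin{defn}
A type $\lambda$ of $M$ is \emph{$\alpha$-extremal} if:
\begin{enumerate}
\item $\lambda_p-\lambda_{p'}\ge N$ whenever $p$ is in the block and $p'$ is a position outside it at the same vertex;
\item no weight $\lambda-\epsilon_p+\epsilon_{p'}$, with $p$ in the block and $p'$ any position outside it, is a type of $M$.
\end{enumerate}
\end{defn}

Twisting by $\theta$ preserves both conditions.
Let $n=\sum_{i\ne\infty}d_i$.

\begin{prop}\label{exist}
If $M\in\Cat_\xi$ is simple and $\Gamma M=0$, then for some $0<\alpha<d$, it has an $\alpha$-extremal type $\lambda$ with $\varphi_\alpha(\lambda)\ge-n^2N$.
\end{prop}

\begin{proof}
By Proposition \ref{squeeze}, either $M$ has no type $\le0$ or it has no type $\ge0$.
Put $\ell=nN$.

In the first case, set $u_p=\max(\lambda_p+\ell,0)$ away from $\infty$ and $u_\infty=0$.
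Choose a type $\lambda$ that minimizes $\sum u_p^2$.
Among the $n+1$ numbers $u_p$, one is zero and one exceeds $nN$.
So, listed in order, they have a gap of size at least $N$.
The positions above the gap form the block of some $\alpha$ with $\alpha_\infty=0$, and condition (1) holds.
Passing to $\lambda-\epsilon_p+\epsilon_{p'}$ changes $\sum u_p^2$ by at most $2-2(u_p-u_{p'})<0$, so (2) holds.
Coordinates in the block exceed $-\ell$, which gives the bound.

In the second case, use $u_p=\max(\ell-\lambda_p,0)$ and $u_\infty=0$.
Now the positions \emph{below} the gap form the block, and $\alpha_\infty=1$.
Conditions (1) and (2) follow in the same way.
Coordinates outside the block are less than $\ell$, and their sum is $-\varphi_\alpha(\lambda)$.
\end{proof}

\begin{prop}\label{half}
If $\lambda$ is an $\alpha$-extremal type of a simple $M\in\Cat_\xi$, then $\varphi_\alpha(\kappa)\ge\varphi_\alpha(\lambda)$ for every type $\kappa$ of $M$.
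\end{prop}

\begin{proof}
Grade all $G$-modules by $\varphi_\alpha$.
Let $P\subset G$ be the parabolic subgroup whose Lie algebra is the part of degree $\le0$, and let $W$ be the simple module of highest weight $\lambda$ over its Levi factor.
The space $\MM^*$ has degrees $-1,0,1$.
Its part $U$ of degree $-1$ is $P$-stable, with weights $\epsilon_{p'}-\epsilon_p$ as in condition (2).
Consider the $P$-equivariant Koszul resolution
\[
\CC[\MM]\otimes\wedge^\bullet U\otimes W\longrightarrow\mathrm{Sym}(\MM^*/U)\otimes W .
\]
Each $\wedge^sU\otimes W$ lies in a single degree, so it is a sum of simple Levi modules.
Their highest weights differ from $\lambda$ by weights of $\wedge^sU$.
They are dominant for $G$, by condition (1) and $N\ge2\dim\MM$.
By the Borel--Weil--Bott theorem, all terms of the resolution are acyclic for $\Ind_P^G$.
We obtain an exact sequence of equivariant $\CC[\MM]$-modules
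\[
\CC[\MM]\otimes\Ind_P^G(U\otimes W)\to\CC[\MM]\otimes L_\lambda\to\Ind_P^G\big(\mathrm{Sym}(\MM^*/U)\otimes W\big)\to0 .
\]
The highest weights of $\Ind_P^G(U\otimes W)$ lie in the set $S$ of dominant weights listed in condition (2).

Suppose $\varphi_\alpha(\kappa)<\varphi_\alpha(\lambda)$.
The highest weight vector generates $L_\kappa$ under $P$, and $\mathrm{Sym}(\MM^*/U)\otimes W$ has no vectors of its degree.
By Frobenius reciprocity, $L_\kappa$ does not occur in the last term of the sequence.
So every covariant $\MM\to\Hom(L_\kappa,L_\lambda)$ factors through $S$.
Transposition of matrices, which exchanges each arrow with its double, gives the same for $\Hom(L_\lambda,L_\kappa)$.
Since $S$ contains no type of $M$, Lemma \ref{degen} shows that $\kappa$ is not a type.
\end{proof}

\subsection{Resonance}
Let $\langle\alpha,\beta\rangle_Q=\sum_i\alpha_i\beta_i-\sum_{i\to j}\alpha_i\beta_j$ be the Euler form, with loops included in the second sum.

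\begin{prop}\label{res}
If $\lambda$ is an $\alpha$-extremal type of a simple $M\in\Cat_\xi$, then $\alpha$ is resonant and
\[
m(\alpha)=\varphi_\alpha(\lambda)+\langle\alpha,d-\alpha\rangle_Q .
\]
\end{prop}

\begin{proof}
Put $\omega=\omega_\alpha$ and $k=N\sum_i\alpha_i$.
By condition (1), $\lambda-N\omega$ is dominant. Let $Y=L_{\lambda-N\omega}$.
For words $w$ of length $k$, the spaces
\[
\mathcal N(w)=(Y\otimes V_w\otimes M)^\UU
\]
form an $\mathcal H_k$-module.
The matrices (\ref{gens}) act on the last letter of $w$, and they satisfy the defining relations there.
We will show that these data are close enough to a $\DD(\alpha)$-module for (\ref{ideal}) to apply.
A prime marks objects formed with the dimension vector $\alpha$.

\emph{Step 1: a $\UU'$-module.}
Suppose a tuple of partitions $\eta$ of size $k$ has more than $\alpha_i$ rows at some vertex $i$.
All weights of $L_\eta$ then have $\varphi_\alpha<k$, so all highest weights in $Y\otimes L_\eta$ have $\varphi_\alpha<\varphi_\alpha(\lambda)$.
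By Proposition \ref{half}, $\eta$ does not occur in $\mathcal N$.
By \ref{SW}, there is a copolynomial $\UU'$-module $E$ of degree $k$ with
\[
\mathcal N(w)\cong(V_w'\otimes E)^{\UU'}\quad\text{as $\mathcal H_k$-modules}.
\]

\emph{Step 2: an action of the free algebra.}
A matrix $g:V_i\to V_j$ from (\ref{gens}) gives maps $\mathcal N(wi)\to\mathcal N(wj)$ that commute with $\mathcal H_{k-1}$.
By \ref{SW}, they come from a $\UU'$-linear map between the copolynomial parts of $V_i'\otimes E$ and $V_j'\otimes E$.
Extend it by zero on the other isotypic components.
This makes $E$ an equivariant $T(\alpha)$-module.

Let $E_{\ge s}$ be the sum of the components $(L'_\eta)^*$ of $E$ such that $\eta_p\ge s$ for all $p$ in the block.
Each generator of $T(\alpha)$ maps $E_{\ge s}$ into $E_{\ge s-1}$.
A defining relation involves at most two tensor factors and holds on $\mathcal N$.
Since $V_i'\otimes V_j'\otimes E_{\ge2}$ and $V_j'\otimes E_{\ge2}$ are copolynomial, the entries of the relations kill $E_{\ge2}$.
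By (\ref{ideal}) and the choice of $N$, the element $\delta_\alpha$ acts as the identity on $E_{\ge N}$.

\emph{Step 3: the determinant.}
Let $\Lambda=\bigotimes_i\wedge^{\alpha_i}V_i=L_\omega$.
Applying antisymmetrizers to Step 1 gives
\[
\mathcal N_0:=(Y\otimes\Lambda^{\otimes N}\otimes M)^\UU\cong\big((\Det')^{\otimes N}\otimes E_{\ge N}\big)^{\UU'} .
\]
The module $Y\otimes\Lambda^{\otimes N}$ contains $L_\lambda$ once, and its other highest weights have smaller $\varphi_\alpha$.
So $\mathcal N_0=(L_\lambda\otimes M)^\UU\ne0$.

The expressions (\ref{mu}) for $d$ and for $\alpha$ differ only in their scalars.
Step 2 therefore says that
\[
\mu_\Lambda=q^{-2\sum_{i\to j}\alpha_i(d_j-\alpha_j)}\quad\text{on }\mathcal N_0 .
\]
On the other hand, $\mu_\Lambda=\xi^\alpha\Omega_\Lambda$ because $M\in\Cat_\xi$.
Apply (\ref{inv}) to the component $L_\lambda\subset L_{\lambda-\omega}\otimes\Lambda$. On $\mathcal N_0$ this gives
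\[
\Omega_\Lambda=q^{-2\langle\omega,\omega+2\rho\rangle-2\langle\lambda-\omega,\omega\rangle}=q^{-2\varphi_\alpha(\lambda)-2\sum_i\alpha_i(d_i-\alpha_i)} .
\]
Comparing the two values of $\mu_\Lambda$ proves the proposition.
\end{proof}

\subsection{The kernel of Hamiltonian reduction}
Set
\[
c=n^2N+\max_\alpha|\langle\alpha,d-\alpha\rangle_Q| ,
\]
and call $\xi$ \emph{deep} if $|m(\alpha)|>c$ for all resonant $\alpha$.

\begin{thm}\label{kernel}
Let $\xi$ be deep and let $M\in\Cat_\xi$ be simple.
Then $\Gamma M=0$ if and only if $M$ has an $\alpha$-extremal type for some resonant $\alpha$ with $m(\alpha)>0$.
\end{thm}

\begin{proof}
If $\Gamma M=0$, Propositions \ref{exist} and \ref{res} give an $\alpha$-extremal type with $m(\alpha)\ge-c$.
As $\xi$ is deep, $m(\alpha)>0$.
Conversely, let $\lambda$ be $\alpha$-extremal with $m(\alpha)>0$.
Then $m(\alpha)>c$, so $\varphi_\alpha(\lambda)>0$ by Proposition \ref{res}.
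By Proposition \ref{half}, $0$ is not a type of $M$.
\end{proof}

\begin{cor}\label{general}
Parts (1) and (2) of the Main Theorem hold.
Moreover, if $\xi$ and $\xi q^{2\theta}$ are deep and give every $m(\alpha)$ the same sign, then $\AAA_\xi$ and $\AAA_{\xi q^{2\theta}}$ are Morita equivalent.
\end{cor}

\begin{proof}
For two such parameters, the criterion of Theorem \ref{kernel} is the same for $M$ and for $M(\theta)$, so Lemma \ref{simple} applies.
Under the hypothesis of part (2), it applies to $j\theta$ for all $j\ge0$.
If no $\alpha$ is resonant, then $\Gamma$ kills no simple module, and hence no nonzero module.
Part (1) then follows from (\ref{quot}).
\end{proof}

We also obtain a Hilbert--Mumford criterion, with no condition on $\xi$.

\begin{cor}
Suppose $\theta\cdot\alpha\neq0$ for all resonant $\alpha$.
A simple $M\in\Cat_\xi$ is $\theta$-unstable if and only if $\varphi_\alpha$ is bounded below on its types for some $\alpha$ with $\theta\cdot\alpha>0$.
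\end{cor}

\begin{proof}
A semi-invariant of weight $j\theta$ gives a type with $\varphi_\alpha=-j\,\theta\cdot\alpha$, so the condition is sufficient.
For $j\gg0$, the parameter $\xi q^{2j\theta}$ is deep and its $m(\alpha)$ has the sign of $\theta\cdot\alpha$.
Necessity follows from Theorem \ref{kernel} and Proposition \ref{half}, applied to $M(j\theta)$.
\end{proof}

\section{The Jordan quiver}\label{Jordan}
Let $Q$, $d$, $\theta$, and $\tau$ be as in part (3) of the Main Theorem, and put $V=V_0$.
Types have coordinate sum zero, so we drop the coordinate at $\infty$ and regard them as weights of $GL_n$.
Accordingly, invariants are now taken with respect to $U_q(\mathfrak{gl}_n)$, still denoted $\UU$.
The types of $M(j\theta)$ are those of $M$ shifted by $(-j,\dots,-j)$, and its parameter is $\tau q^{-2j}$.

The matrices $A$ and $B$ each extend to $\OO$-module structures.
For all $X$ and $Y$,
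\begin{equation}\label{AB}
\s B_X\s A_Y=A_Y\s B_X\s^{-1},\qquad\text{equivalently}\qquad B_X\s A_Y\s=\s^{-1}A_Y\s B_X .
\end{equation}
Indeed, each form says that one operator intertwines two $\OO$-module structures, so (\ref{loop}) extends first in $X$ and then in $Y$.
From now on, $Z$ and $\chi(u)$ refer to the structure given by $A$.
The partial trace over $Y$ of the second form of (\ref{AB}) gives
\begin{equation}\label{Bchi}
B_X\,\chi_{X\otimes M}(u)=\chi_M(u)\,B_X .
\end{equation}

\subsection{Lowest polynomial types}
\begin{prop}\label{lowest}
Suppose $M\in\Cat_\xi$ has a type $\ge0$ but $\Gamma M=0$.
Let $k\ge1$ be minimal with $\mathcal N=(V^{\otimes k}\otimes M)^\UU\ne0$.
Then $\tau^a=q^{2k}$ for some $1\le a\le n$.
\end{prop}

\begin{proof}
Let $X=V^{\otimes(k-1)}$ and $J=\s^2_{X,V}$.
Each framing matrix $x$ maps $\mathcal N$ to $(X\otimes M)^\UU=0$.
So each framing factor of $\mu_0$ acts on $\mathcal N$ by $q^{-2}$.
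By (\ref{inv}) and $\nu_V=q^n$, the equation $\mu_0=\xi_0\Omega_V$ becomes
\begin{equation}\label{mom}
BA^{-1}B^{-1}A=\tau J^{-1},\quad\text{that is,}\quad B^{-1}AJB=\tau A\qquad\text{on }\mathcal N .
\end{equation}

Put $\widehat B=\s B_X\s$, acting on $X\otimes V\otimes M$.
By (\ref{AB}), $\widehat B^{-1}A\widehat B=AJ$.
By (\ref{fuse}),
\[
\mathbf B:=\nu_{V^{\otimes k}}B_{V^{\otimes k}}=\nu_X\nu_V\widehat BB .
\]
Let $\Phi(y)=\mathbf B^{-1}y\mathbf B$ for $y\in\End(\mathcal N)$.
Equation (\ref{mom}) gives $\Phi(A)=\tau A$.

Number the factors of $V^{\otimes k}$ from the right, and let $\s_s$ braid factors $s$ and $s+1$.
The operators $A_1=A$ and $A_{s+1}=\s_sA_s\s_s$ commute with each other by the reflection equation, and they commute with $\chi_M(u)$.
By naturality, $\mathbf B$ commutes with all $\s_s$.
Combining this with (\ref{Bchi}) and $k$ applications of Lemma \ref{slide}, we get
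\begin{equation}\label{dyn}
\Phi(A_s)=\tau A_s,\qquad \Phi(\chi_M(u))\prod_{s=1}^k(u-A_s)=\chi_M(u)\prod_{s=1}^k(u-q^2A_s).
\end{equation}
So $\Phi$ maps the commutative subalgebra of $\End(\mathcal N)$ generated by $Z$ and the $A_s^{\pm1}$ into itself.
This subalgebra is nonzero and finitely generated, so it has a $K$-algebra homomorphism $\pi$ to $\overline K$.

We work in the group ring $\ZZ[\overline K^\times]$.
Let $E_m$ be the divisor of zeros of $\pi\Phi^m(\chi_M(u))$; it is effective of degree $n$.
Let $\Delta=([q^2]-1)\sum_s[\pi(A_s)]$.
By (\ref{dyn}),
\[
E_m-E_0=(1+[\tau]+\dots+[\tau]^{m-1})\Delta\qquad(m\ge1).
\]
The absolute values of the coefficients on the left sum to at most $2n$.

Suppose $\tau$ has finite order $e$.
The bound then forces $(1+\dots+[\tau]^{e-1})\Delta=0$.
So a nonzero effective divisor is invariant under $[q^2]$, which is impossible.
Hence $\tau$ has infinite order.
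The coefficients of $\Delta$ must sum to zero on each coset of $\tau^\ZZ$, since otherwise the support of $E_m-E_0$ would grow without bound.
Thus $\Delta=([\tau]-1)H$ for some divisor $H$, and
\[
E_m=(E_0-H)+[\tau]^mH .
\]
For large $m$ the two summands have disjoint supports, so both are effective.
Therefore $a=\deg H$ satisfies $0\le a\le n$.
Apply the group homomorphism $\sum n_z[z]\mapsto\prod z^{n_z}$ to $([\tau]-1)H=\Delta$.
The result is $\tau^a=q^{2k}$, and $a\ne0$ because $k\ge1$.
\end{proof}

\begin{thm}\label{jordan}
Assume (\ref{good}).
For every $M\in\Cat_\xi$ and $j\ge0$, we have $\Gamma M=0$ if and only if $\Gamma M(j\theta)=0$.
In particular, localization holds at $(\xi,\theta)$.
\end{thm}

\begin{proof}
By Lemma \ref{simple}, we may assume that $M$ is simple.
Condition (\ref{good}) also holds for $\tau q^{-2j}$.
So Proposition \ref{lowest} shows, for each $j\ge0$, that $\Gamma M(j\theta)\ne0$ exactly when $M$ has a type $\ge j$.
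It remains to rule out that $M$ has a type $\ge0$ but none $\ge j$.

In that situation, put $u_p=\max(j+nN-\lambda_p,0)$ and $u_\infty=0$, and minimize $\sum u_p^2$ among the types $\lambda\ge0$.
As in Proposition \ref{exist}, there is a gap of size at least $N$.
The positions below it form the block of some $\alpha$ with $\alpha_\infty=1$ and $\alpha_0=n-b$, where $1\le b\le n$.
The weights $\lambda-\epsilon_p+\epsilon_{p'}$ are still $\ge0$ and have smaller $\sum u_p^2$, so $\lambda$ is $\alpha$-extremal.

Let $\psi\ge0$ be the sum of the last $b$ coordinates of $\lambda$.
Then $\varphi_\alpha(\lambda)=-\psi$, $\xi^\alpha=\xi_0^{-b}$, and $\langle\alpha,d-\alpha\rangle_Q=0$.
Proposition \ref{res} gives $\tau^b=q^{2(\psi+rb)}$, which contradicts (\ref{good}).
\end{proof}

\subsection{Special parameters}\label{special}
Now let $r=1$.
By Proposition \ref{det}, the moment map equation at $\infty$ follows from the one at $0$, so $\AAA_\xi$ is the algebra studied in \cite{Wen}.
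There, $t=q^k$ labels the reduction that acts on the semi-invariants of weight $\Det^{k-1}$ in the basic representation.
In our notation this means $\xi_0=t^2q^{-2}$, or $\tau=t^2$.

\begin{thm}[{\cite[Main Theorem and \S5.3]{Wen}}]\label{wen}
Over $F=\CC(q,t)$ there is an isomorphism $\AAA_\xi\cong\SHH_n(q,t)$.
It sends $\tr_q(A_{\wedge^pV})$ to the $p$-th elementary symmetric polynomial in $x$.
The operators $D_1,\dots,D_n,D_n^{-1}$ are images of elements $\tr_q(B_X)$, up to monomials in $q$ and $t$.
\end{thm}

To specialize $t$, we need one more property of $Z$.

\begin{lem}\label{torsion}
The $Z$-torsion elements of a $\DD$-module $M$ form a submodule.
\end{lem}

\begin{proof}
The elements of $Z$ are invariant and commute with the entries of $A$, $x$, and $\partial$.
So we only need to treat $B^{\pm1}$.
Setting $u=A$ in Lemma \ref{slide} gives $\chi_M(A)=0$.
Hence the domain $Z[b_1]=K[b_1^{\pm1},\dots,b_n^{\pm1}]^{\Sigma_{n-1}}$ acts on $V\otimes M$, with $b_1$ acting by $A$.
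By the same lemma, $\chi_{V\otimes M}(u)$ is the action of $(u-q^2b_1)\prod_{i>1}(u-b_i)$.
The ring $Z[b_1]$ is finite over both of the resulting copies of $Z$, so they have the same torsion in $V\otimes M$.
By (\ref{Bchi}), $B$ intertwines the two copies, so $B^{\pm1}$ preserves this torsion.
\end{proof}

\begin{thm}
Let $t_0\in K^\times$ satisfy $[n]_{t_0^2}!\ne0$, and suppose that $\tau=t_0^2$ satisfies (\ref{good}).
Then $\AAA_\xi\cong\SHH_n(q,t_0)$.
\end{thm}

\begin{proof}
Let $\AAA_R$ be the reduction formed over $R$ with $\xi_0=t^2q^{-2}$.
Its formation commutes with base change, by semisimplicity.
If $t_0$ is transcendental over $\CC(q)$, we are done by Theorem \ref{wen}.
Otherwise, let $R_0$ be the local ring of $R$ at $t_0$, with uniformizer $\varpi$ and residue field $K_0\subset K$.
We show that $\AAA_{R_0}=\SHH_{R_0}$.

\emph{Step 1: almost all $t$.}
The graded algebra $(\gr\DD^+)^\UU$ deforms the finitely generated commutative algebra $\CC[\MM]^G$.
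By Nakayama's Lemma in each degree, algebra generators lift from $q=1$, and so do generators of the reduction of any graded left ideal.
Hence $(\DD^+)^\UU$ and its localization $\DD^\UU$ are finitely generated and left noetherian over $\CC(q)$.
The algebra $\AAA_R$ is a quotient of $R\otimes\DD^\UU$, so a single nonzero element of $R$ kills all its $R$-torsion.
Also, $\SHH_R$ is finitely generated by Lemma \ref{gen}.
So the isomorphism of Theorem \ref{wen} holds over $R[f^{-1}]$ for some $f\ne0$.

\emph{Step 2: translation.}
Choose $j\ge0$ such that $t\mapsto tq^{-j}$ defines a homomorphism $R[f^{-1}]\to R_0$; this excludes only finitely many $j$.
Over $R_0$, let $P=P_\xi$ and $P'=P_{\xi q^{2j\theta}}(-j\theta)$.
By Step 1, $\End(P')^{\mathrm{op}}$ is the spherical DAHA over $R_0$ with parameter $tq^{-j}$.

On a simple $R_0$-linear module, $\varpi$ acts by zero or invertibly.
So Theorem \ref{jordan} applies to it, over $K_0$ or over $F$.
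The proof of Lemma \ref{simple} now shows that each of $P$ and $P'$ is a summand of a finite sum of copies of the other.
Thus $\AAA_{R_0}$ is a corner of a matrix algebra over a torsion-free $R_0$-algebra, and it embeds in $\AAA_F=\SHH_F$.
By Lemma \ref{gen}(1) and Theorem \ref{wen},
\[
\SHH_{R_0}\subset\AAA_{R_0}\subset\SHH_F .
\]

\emph{Step 3: equality.}
Suppose the first inclusion is strict.
Then the map $\SHH_{R_0}/\varpi\to\AAA_{R_0}/\varpi$ has a nonzero kernel.
By Lemma \ref{gen}(2), a nonzero element of $Z$ over $K_0$ kills the generator of $P/\varpi P$.
By Lemma \ref{torsion}, all of $P/\varpi P$ is $Z$-torsion, and by Step 2 so is $P'/\varpi P'$.
But no nonzero element of $Z$ kills the generator of $P'/\varpi P'$, because $Z$ embeds in $\SHH_n(q,t_0q^{-j})$.
This contradiction proves $\AAA_{R_0}=\SHH_{R_0}$, and the theorem follows by base change to $K$.
\end{proof}

Together with Theorem \ref{jordan}, this completes the proof of part (3) of the Main Theorem.

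\end{document}
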